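# A short proof of stability for the surface impedance of a Lipschitz obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessandrini, Sincich and Vessella proved that one far field pattern determines the surface impedance of a Lipschitz obstacle with log-log stability. We give a short proof from Green's formula, the weak formulation and the interior three-ball inequality. It uses no boundary regularity theory, no Rellich identity, no fractional Sobolev estimates and no solvability theory for the direct problem. A supplementary section shows that the same lemmas give a single logarithm, a rate previously known for $C^{1,1}$ obstacles.

## 1. Introduction

Let $D\subset\mathbb R^3$ be a domain with $0\in D$, $\operatorname{diam}D\le d$, and connected exterior $\Omega=\mathbb R^3\setminus\overline D$. Assume that $\Gamma=\partial D$ is Lipschitz with constants $r_0,M$. This means that each $y\in\Gamma$ is the origin of orthonormal coordinates (a *chart*) in which, inside $B(y,r_0)$,
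$$\Omega=\{x_3>\gamma(x')\},\qquad D=\{x_3<\gamma(x')\},\qquad \gamma(0)=0,\quad \operatorname{Lip}\gamma\le M .$$
Let $\nu$ be the unit normal pointing into $D$. Fix $k>0$ and $\omega\in\mathbb S^2$, and put $u^i(x)=e^{ik\omega\cdot x}$.

A *total field* for the impedance $\lambda$ is a weak solution $u$, of class $H^1$ on bounded parts of $\Omega$, of
$$\Delta u+k^2u=0\ \text{ in }\Omega,\qquad \partial_\nu u+i\lambda u=0\ \text{ on }\Gamma,$$
such that $u-u^i$ satisfies the Sommerfeld radiation condition. Its far field pattern $u_\infty$ is defined by
$$u(x)-u^i(x)=|x|^{-1}e^{ik|x|}\big(u_\infty(x/|x|)+O(|x|^{-1})\big).$$

**Theorem 1.** *Let $\lambda_1,\lambda_2:\Gamma\to\mathbb C$ have supremum norms and Lipschitz constants at most $\Lambda$, and let $u_1,u_2$ be corresponding total fields. If $\|u_{1,\infty}-u_{2,\infty}\|_{L^2(\mathbb S^2)}\le\varepsilon$ with $0<\varepsilon<1/e$, then*
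$$\|\lambda_1-\lambda_2\|_{L^\infty(\Gamma)}\le C\big(\log\log(1/\varepsilon)\big)^{-\theta},$$
*where $C,\theta>0$ depend only on $d,r_0,M,\Lambda,k$.*

This contains the main theorem of Alessandrini, Sincich and Vessella [1, Theorem 2.1], who also assume that the $\lambda_j$ are real and $\lambda_j\ge\lambda_0>0$. They write the bound as $\eta\circ\eta(\varepsilon)$ for all $\varepsilon>0$, with $\eta$ increasing and concave. To recover that form, take $\theta\le1$ and $\eta(t)=C_*|\log t|^{-\theta}$ on $(0,e^{-2}]$, continued by its tangent line. For large $C_*$, Theorem 1 covers small $\varepsilon$ and the trivial bound $2\Lambda$ covers the rest.

### Previous work

Sincich [10] proved single-logarithmic stability for $C^{1,1}$ obstacles, using a doubling inequality at the boundary. Bellassoued, Choulli and Jbalia [4] used Carleman estimates to obtain a local log-log bound for smooth obstacles under further geometric assumptions.

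For Lipschitz obstacles, the only proof I know is that of [1], which was later adapted to corrosion detection in [11]. Besides interior continuation estimates, it uses:

- uniform well-posedness of the direct problem;
- Hölder regularity up to the boundary, by Moser iteration;
- the Rellich–Jerison–Kenig estimates in $H^1(\Gamma)$;
- a duality argument in $H^{-1}(\Gamma)$ and interpolation between the spaces $H^s(\Gamma)$;
- the stability theorem for the Cauchy problem from [3].

### What is new

The proof below removes all five ingredients. Three short arguments replace them.

1. Green's formula represents $u1_\Omega$ on both sides of $\Gamma$. Deleting a patch from the integral gives a solution across that patch which is small in $D$. So the $L^2$ norm of $u$ on the patch controls $u$ nearby (Lemma 4).
2. Two test functions in the weak formulation bound $(\lambda_1-\lambda_2)u_1$ on $\Gamma$ by the volume $L^2$ norm of $u_1-u_2$ (Lemma 5).
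3. Dividing the fields by their larger boundary norm replaces the a priori estimate for the direct problem. This is why no sign condition on $\lambda_j$ is needed.

We keep the plan of [1, 4], which is to compare an upper bound for $(\lambda_1-\lambda_2)u_1$ with a lower bound for $u_1$. The interior estimates, Lemmas 1–3, are standard, and we include their proofs. From scattering theory we quote only Green's formula and the expansion in spherical waves.

The proof of Theorem 1 is complete at the end of Section 4. Section 5 proves the following improvement, which to my knowledge is also new.

**Theorem 2.** *Under the hypotheses of Theorem 1, $\|\lambda_1-\lambda_2\|_{L^\infty(\Gamma)}\le C(\log(1/\varepsilon))^{-\theta}$, where $C,\theta>0$ depend only on $d,r_0,M,\Lambda,k$.*

## 2. Standard tools

We may assume $d,M\ge1$ and $r_0\le1/3$. Constants $C,c>0$ depend only on $d,r_0,M,\Lambda,k$ and may change from line to line. A *solution* means a solution of $\Delta v+k^2v=0$. Cutoffs are Lipschitz, compactly supported, and take values in $[0,1]$.

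We write $\|\cdot\|_A$ for the $L^2$ norm on $A$, with surface measure when $A$ is a surface. Put
$$\Omega(y,r)=\Omega\cap B(y,r),\qquad \Gamma(y,r)=\Gamma\cap B(y,r),$$
$$\rho(x)=\min\{1,\operatorname{dist}(x,\Gamma)\},\qquad B_x=B(x,\rho(x)/8),\qquad \kappa=1/(1+M).$$
In a chart, for $|x|<r_0/2$,
$$\kappa\,|x_3-\gamma(x')|\le\rho(x)\le|x_3-\gamma(x')|. \tag{1}$$

### Energy and trace inequalities

A weak solution $v$ with $\partial_\nu v\in L^2(\Gamma)$ satisfies, by definition,
$$\int_\Omega(\nabla v\cdot\nabla\varphi-k^2v\varphi)=\int_\Gamma\varphi\,\partial_\nu v \tag{2}$$
for all $\varphi\in H^1(\Omega)$ with bounded support. For a cutoff $\chi$, the choice $\varphi=\chi^2\bar v$ gives Caccioppoli's inequality
$$\|\chi\nabla v\|_\Omega^2\le C\|(\chi+|\nabla\chi|)v\|_\Omega^2+2\|\chi\partial_\nu v\|_\Gamma\|\chi v\|_\Gamma . \tag{3}$$

Every $v\in H^1(\Omega)$ satisfies the trace inequality
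$$\|v\|_\Gamma^2+t^{-1}\|v\|^2_{\Omega\cap\{\rho<t\}}\le C\|v\|_\Omega\|v\|_{H^1(\Omega)},\qquad 0<t<1. \tag{4}$$
To see this, we may assume $t<r_0/4$. Cover $\{\rho<r_0/4\}$ by at most $C$ balls $B(y,r_0/2)$ with $y\in\Gamma$. For each, take a cutoff $\zeta$ equal to $1$ on that ball and supported in $B(y,r_0)$. Then $\zeta|v|^2\le\int_{\gamma(x')}^\infty|\partial_3(\zeta|v|^2)|\,dx_3$. Integrate this over the graph, and over the strip $0<x_3-\gamma(x')<t/\kappa$.

### Green's formula

Let $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. For $|\lambda|\le\Lambda$, set
$$Pf(x)=-\int_\Gamma\big(i\lambda(y)\Phi(x,y)+\partial_{\nu(y)}\Phi(x,y)\big)f(y)\,d\sigma(y).$$
Apply Green's representation formula on Lipschitz domains [9, Chapters 7 and 9] to $u-u^i$ in $\Omega$ and to $u^i$ in $D$. For a total field $u$ it gives
$$u1_\Omega=u^i+Pu\qquad\text{in }\mathbb R^3\setminus\Gamma. \tag{5}$$
Moreover,
$$\|Pf\|_{B(0,7d)}\le C\|f\|_\Gamma. \tag{6}$$
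Indeed, for $|x|<7d$ the kernel is at most $C|x-y|^{-2}$ in modulus, so
$$|Pf(x)|^2\le C\int_\Gamma\frac{d\sigma(y)}{|x-y|^{3/2}}\int_\Gamma\frac{|f(y)|^2\,d\sigma(y)}{|x-y|^{5/2}} .$$
The first integral is at most $C$, because $\Gamma$ is covered by at most $C$ Lipschitz graphs. Integrating in $x$ gives (6).

### Interior continuation

Define $\beta\in(0,1)$ by $\kappa^\beta8^{1-\beta}=4$.

**Lemma 1 (three balls).** *If $v$ is a solution in $B(z,8s)$ and $s\le1$, then*
$$\|v\|_{B(z,3s)}\le C\|v\|_{B(z,\kappa s)}^\beta\|v\|_{B(z,8s)}^{1-\beta}.$$

*Proof.* The function $e^{k\tau}v(x)$ is harmonic in $(x,\tau)\in B(z,8s)\times\mathbb R$. Let $I(r)$ be its squared $L^2$ norm on the four-dimensional ball of radius $r$ about $(z,0)$. Expansion in homogeneous harmonic polynomials gives $I(r)=\sum a_nr^{2n+4}$ with $a_n\ge0$. By Hölder's inequality, $I(4s)\le I(\kappa s)^\beta I(8s)^{1-\beta}$. Finally, $I(4s)\ge cs\|v\|^2_{B(z,3s)}$, and $I(r)\le Cs\|v\|^2_{B(z,r)}$ for $r\le 8s$. ∎

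The next lemma is the usual chain-of-balls argument; compare [2, 3].

**Lemma 2.** *There is a constant $K\ge1$ with the following property. Let $v$ be a solution in $\Omega$ with $\|v\|_{\Omega(0,7d)}\le1$, and let $0<t\le1/2$. If $x,y\in X:=\Omega\cap\overline{B(0,5d)}$ and $\rho(x),\rho(y)\ge t$, then*
$$\|v\|_{B_y}\le C\|v\|_{B_x}^{\,t^K}.$$

*Proof.* Call a pair $z,z'\in\Omega(0,6d)$ a *step* if $|z-z'|\le\frac18\min\{\rho(z),\rho(z')\}$. In that case $B_{z'}\subset B(z,3\rho(z)/8)$, so Lemma 1 gives $\|v\|_{B_{z'}}\le C\|v\|_{B_z}^\beta$. Thus $m$ steps from $x$ to $y$ give $\|v\|_{B_y}\le C^{1/(1-\beta)}\|v\|_{B_x}^{\beta^m}$. It suffices to join $x$ to $y$ in at most $C\log(1/t)$ steps.

Put $h=r_0/(40M)$, and suppose first that $|x-y|\le4h$. If $\rho(x)\ge5h$, follow the segment from $x$ to $y$. Otherwise both points lie within $9h$ of the origin of a chart. Move each up to the level $x_3=10Mh$ and join them horizontally. By (1), each upward step can multiply $x_3-\gamma(x')$ by $1+\kappa/8$, and $\rho\ge c$ on the horizontal segment. So $C\log(1/t)$ steps suffice.

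In general, cover $X$ by at most $C$ balls of radius $h$ centred in $X$. By (1), each contains a point of $X$ where $\rho\ge c$. The set $X$ is connected, being a radial retract of $\Omega$. Hence any two of the balls are linked by a sequence of distinct balls of the cover in which consecutive ones intersect. Apply the first case to the chosen points along such a sequence. ∎

The last tool is a crude form of the far-to-near-field estimate of Isakov [7] and Bushuyev [5].

**Lemma 3.** *Let $w$ be a radiating solution in $\{|x|>d\}$ with $\|w\|_{\{d<|x|<2d\}}\le1$ and $\|w_\infty\|_{\mathbb S^2}\le e^{-L}$, where $L\ge1$. Then $\|w\|_{\{4d<|x|<6d\}}\le Ce^{-c\sqrt L}$.*

*Proof.* We use the following facts from [6, §§2.4–2.5]. One has $w=\sum_{n\ge0}w_n$, where $w_n=h_n^{(1)}(k|x|)Y_n(x/|x|)$ and $Y_n$ is a spherical harmonic of degree $n$. Moreover $\sum\|Y_n\|_{\mathbb S^2}^2=k^2\|w_\infty\|_{\mathbb S^2}^2$. The spherical Hankel functions have no positive zeros, and
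$$h_n^{(1)}(t)=\frac{(2n-1)!!}{i\,t^{n+1}}\big(1+O(1/n)\big)$$
locally uniformly in $t>0$. Hence $|h_n^{(1)}(t)|$ is comparable to $(2n-1)!!\,t^{-n}$, uniformly for $n\ge0$ and $kd\le t\le6kd$.

By orthogonality, each $w_n$ has norm at most $1$ on the inner annulus. Its norm on the outer annulus is therefore at most $C2^{-n}$. That norm is also at most $C(2n-1)!!\,(4kd)^{-n}e^{-L}\le Ce^{n^2-L}$. Sum the first bound over $n>\sqrt{L/2}$ and the second over $n\le\sqrt{L/2}$. ∎

## 3. Two lemmas at the boundary

**Lemma 4.** *Let $u$ be a total field for an impedance with $|\lambda|\le\Lambda$. Let $y\in\Gamma$ and $0<r\le r_0$, and put $S=\|u\|_{\Omega(y,r)}$ and $T=\|u\|_{\Gamma(y,r)}$. Then*
$$\|u\|_{\Omega(y,r/5)}\le CT^\beta(S+T)^{1-\beta}.$$

*Proof.* The function $v=u^i+P(u1_{\Gamma\setminus\Gamma(y,r)})$ is a solution in the whole ball $B(y,r)$. By (5) and (6),
$$\|v-u1_\Omega\|_{B(y,r)}\le CT.$$
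In the chart at $y$, take $s=r/9$ and $z=y-se_3$. By (1), $B(z,\kappa s)\subset D$, so $\|v\|_{B(z,\kappa s)}\le CT$. Also $\|v\|_{B(z,8s)}\le S+CT$. Since $B(y,r/5)\subset B(z,3s)$, Lemma 1 gives the claim. ∎

Now let $u_1,u_2$ be as in Theorem 1, and put $w=u_1-u_2$. Extend $-i(\lambda_1-\lambda_2)$ to a Lipschitz function $Q$ on $\mathbb R^3$ with $|Q|+|\nabla Q|\le C$. Then
$$\partial_\nu w=Qu_1-i\lambda_2w\qquad\text{on }\Gamma.$$

**Lemma 5.** *Let $y\in\Gamma$ and $0<r\le1$. If $\|u_j\|_{H^1(\Omega(y,2r))}\le E$ for $j=1,2$, then*
$$\|Qu_j\|^2_{\Gamma(y,r)}\le Cr^{-2}E^{7/4}\|w\|_{\Omega(y,2r)}^{1/4},\qquad j=1,2.$$

*Proof.* By symmetry and homogeneity, take $j=1$ and $E=1$. Put $\mu=\|w\|_{\Omega(y,2r)}\le2$. Let $\chi$ be a cutoff supported in $B(y,2r)$, equal to $1$ on $B(y,r)$, with $|\nabla\chi|\le C/r$. By (4),
$$\|\chi u_1\|_\Gamma^2+\|\chi u_2\|_\Gamma^2\le C/r,\qquad\|\chi w\|_\Gamma^2\le C\mu/r .$$
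Hence (3) gives $\|\chi\nabla w\|_\Omega^2\le Cr^{-2}\mu^{1/2}$. Now use (2) with $v=w$ and $\varphi=\chi^2\overline{Qu_1}$:
$$\begin{aligned}\|\chi Qu_1\|_\Gamma^2&=\int_\Omega(\nabla w\cdot\nabla\varphi-k^2w\varphi)+i\int_\Gamma\lambda_2w\varphi\\&\le Cr^{-1}\|\chi\nabla w\|_\Omega+C\mu+C\|\chi w\|_\Gamma\|\chi u_1\|_\Gamma\le Cr^{-2}\mu^{1/4}.\qquad∎\end{aligned}$$

## 4. Proof of Theorem 1

Put $L=\log(1/\varepsilon)$ and $\delta=\max_\Gamma|Q|\le2\Lambda$. We may assume $\delta>0$. Let $G=\Omega(0,2d)$, and fix a point $p$ with $|p|=5d$.

**Step 1: normalization.** Label the fields so that $A:=\|u_1\|_\Gamma\ge\|u_2\|_\Gamma$. By (5), $|Pu_1|=1$ in $D$. Since $D$ contains a ball of radius $c$, (6) gives $A\ge c$.

Divide $u_1,u_2,w$ by $A$, keeping their names. Lemmas 4 and 5 are homogeneous and still apply. By (5), (6) and then (3),
$$\|u_1\|_\Gamma=1,\qquad\|u_j\|_{\Omega(0,7d)}+\|u_j\|_{H^1(G)}\le C,\qquad\|w_\infty\|_{\mathbb S^2}\le Ce^{-L}.$$

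Let $v$ be $u_1$ or $w$, and let $0<t\le1/2$. Cover $G\cap\{\rho\ge t\}$ by at most $Ct^{-3}$ balls $B_x$ centred in that set. Lemma 2 gives
$$\|v\|_{G\cap\{\rho\ge t\}}\le Ct^{-3}\|v\|_{B_p}^{\,t^K}. \tag{7}$$
Next apply (4) to $\chi v$, where $\chi$ is a cutoff supported in $B(0,2d)$ and equal to $1$ on $B(0,3d/2)$. This gives
$$\|v\|_{G\cap\{\rho<t\}}\le Ct^{1/2},\qquad\|v\|_\Gamma^2\le C\|v\|_G. \tag{8}$$

**Step 2: upper bound for $Qu_1$.** By Lemma 3, $\|w\|_{B_p}\le Ce^{-c\sqrt L}$. So (7) gives
$$\|w\|_{G\cap\{\rho\ge t\}}\le Ct^{-3}\exp(-ct^K\sqrt L). \tag{9}$$
Taking $t=\frac12L^{-1/(4K)}$ in (8) and (9), we get $\|w\|_G\le CL^{-c}$. Lemma 5 with $r=1/2$ then yields
$$\|Qu_1\|_{\Gamma(y,1/2)}\le CL^{-c}\qquad\text{for all }y\in\Gamma. \tag{10}$$

**Step 3: lower bound for $u_1$.** Since $\|u_1\|_\Gamma=1$, (7) and (8) give
$$1\le Ct^{1/2}+Ct^{-3}\|u_1\|_{B_p}^{\,t^K}.$$
Choosing $t$ to be a small constant, we obtain $\|u_1\|_{B_p}\ge c$.

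Let $y\in\Gamma$ and $0<r\le r_0$. In the chart at $y$, put $x=y+(r/10)e_3$. Then $\rho(x)\ge\kappa r/10$ and $B_x\subset\Omega(y,r/5)$. Lemma 2, applied from $x$ to $p$, gives $\|u_1\|_{B_x}\ge\exp(-Cr^{-K})$. Lemma 4 gives $\|u_1\|_{B_x}\le C\|u_1\|_{\Gamma(y,r)}^\beta$. Therefore
$$\|u_1\|_{\Gamma(y,r)}\ge\exp(-Cr^{-K}). \tag{11}$$

**Step 4: comparison.** Choose $y_*\in\Gamma$ with $|Q(y_*)|=\delta$. Take $r_*=c\delta\le r_0$, with $c$ so small that $|Q|\ge\delta/2$ on $B(y_*,3r_*)$. By (10) and (11),
$$\tfrac12\delta\exp(-C\delta^{-K})\le\|Qu_1\|_{\Gamma(y_*,r_*)}\le CL^{-c}.$$
Since $\delta\le2\Lambda$, taking logarithms gives $\log L\le C\delta^{-K}$. Thus $\delta\le C(\log L)^{-1/K}$, which proves Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

The second logarithm comes from comparing (10) with the exponentially small bound (11). To avoid this loss, it is enough to find one small ball near $y_*$ in which the boundary norm of the fields is at least a power of $\delta$ times their volume norm. We find it by a descent in the spirit of Logunov's hyperplane lemma [8].

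Keep the notation and normalization of Section 4. If $\delta>1/2$, Theorem 1 gives $L\le C$ and there is nothing to prove. So assume $\delta\le1/2$. Constant factors can then be absorbed into powers of $\delta$.

For $y\in\Gamma$ and $0<r\le r_0$, put
$$S(y,r)=\max_j\|u_j\|_{\Omega(y,r)},\qquad T(y,r)=\max_j\|u_j\|_{\Gamma(y,r)},\qquad N(y,r)=\frac{S(y,3r)}{T(y,r)} .$$
These quantities are positive by (11).

Let $\chi$ be a cutoff supported in $B(y,3r)$, equal to $1$ on $B(y,2r)$, with $|\nabla\chi|\le C/r$. By (3) and (4), the number $Z=\|\chi u_j\|_{H^1(\Omega)}$ satisfies $Z^2\le Cr^{-2}S(y,3r)^2+CS(y,3r)Z$. Using (4) once more, we get
$$T(y,r)+\max_j\|\chi u_j\|_{H^1(\Omega)}\le Cr^{-1}S(y,3r). \tag{12}$$
Lemma 4 now gives $S(y,r/5)\le Cr^{-1}T(y,r)^\beta S(y,3r)^{1-\beta}$, that is,
$$N(y,r)^\beta\le\frac Cr\,\frac{S(y,3r)}{S(y,r/5)} . \tag{13}$$

**Claim.** *There is a constant $b\ge1$ such that, whenever $N:=N(y,r)>r^{-b}$, there are $y'\in\Gamma(y,r)$ and $r'\in[cr,r/15]$ with*
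$$N(y',r')\le N^{3/4},\qquad S(y',3r')\ge N^{-2}S(y,3r).$$

*Proof.* Let $m=\lceil2/\beta\rceil$ and $s_n=15^{-n}r$. Cover $\Gamma(y,r)$ by at most $C$ balls of radius $s_{m+1}$ centred in it. One of the centres, $y'$, satisfies $T(y',s_{m+1})\ge cT(y,r)$. Put $S_n=S(y',3s_n)$. By (12),
$$\frac{cr}{N}\,S(y,3r)=cr\,T(y,r)\le S_{m+1}\le\dots\le S_1\le S(y,3r).$$
Hence $S_n/S_{n+1}\le(CN/r)^{1/m}$ for some $1\le n\le m$. Take $r'=s_n$, so that $S_{n+1}=S(y',r'/5)$. Since $r\le1/3$ and $N\ge1$, (13) and the last display give
$$N(y',r')\le r^{-C}N^{1/2},\qquad S(y',3r')\ge r^{C}N^{-1}S(y,3r),$$
with $C\ge1$ independent of $b$. Choose $b=4C$. ∎

Start at $(y_*,r_*)$ and apply the claim as long as its hypothesis holds. By (11) and (12), initially $N\le\exp(\delta^{-C})$ and $S(y_*,3r_*)\ge\exp(-\delta^{-C})$. Each application requires $N>3$ and replaces $N$ by at most $N^{3/4}$. So the process stops after at most $C\log(1/\delta)$ applications.

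The balls $B(y,3r)$ are nested. The product of the loss factors $N^2$ is at most $\exp(8\delta^{-C})$, because $2\sum_{n\ge0}(3/4)^n=8$. Let $(y,r)$ be the final pair, for which $N(y,r)\le r^{-b}$, and let $E$ be the right side of (12). Then
$$r\ge\delta^C,\qquad E\ge\exp(-\delta^{-C}),\qquad T(y,r)\ge\delta^CE,\qquad|Q|\ge\delta/2\ \text{ on }\Gamma(y,r).$$

By (12), Lemma 5 applies with this $E$. It gives $\|w\|_{\Omega(y,2r)}\ge\delta^aE$ for a constant $a>0$. On the other hand, (4) applied to $\chi w$, together with (9), bounds the same norm from above. For $0<t\le1/2$ we obtain
$$\delta^aE\le Ct^{1/2}E+Ct^{-3}\exp(-ct^K\sqrt L).$$
Choose $t=c\delta^{2a}$ so that the first term on the right is at most half the left side. It follows that
$$\exp(-\delta^{-C})\le\exp(-\delta^C\sqrt L).$$
Hence $L\le\delta^{-C}$, which proves Theorem 2. ∎
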